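# Universal Extremum Seeking for Nonlinear Control Systems by Randomized Output Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how to minimize the real-valued output of an unknown nonlinear control system when this output is the only measurement. We construct a single randomized controller that depends only on the set of input values. It applies to every system with bounded trajectories that satisfies the Lie algebra rank condition, and to every $C^1$ output function. Almost surely, the time average of the output converges to the least value that is still attainable with complete knowledge of the model and the state. For controllable systems, this value is the global optimum. No stability, convexity, or observability is assumed, and the optimal regime may be unstable or nonstationary. We show that neither the randomness nor the memory of the controller can be removed, and that time averages cannot be replaced by pointwise limits. For controllable systems with compact state and input spaces, measurement errors of size $\delta$ cause a loss of order at most $1/\log(1/\delta)$, and this order is sharp. For driftless systems, we obtain global optimality with a smooth deterministic feedback without memory.

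## 1 Introduction

We are concerned with a control system

$$
\dot x=f(x,u),\qquad y=\psi(x) \tag{1}
$$

on a manifold $M$, where the input $u$ takes values in a closed set $U\subseteq\mathbb R^p$. The real number $y$ is a running cost, and nothing else can be measured. The manifold $M$, the dynamics $f$, and the cost function $\psi$ are unknown. The task of extremum seeking control is to keep $y$ as small as possible under these conditions.

Our starting point is the paper [26] by Suttner. It treats control-affine systems by the method of Lie bracket approximations [6], in which oscillatory output feedback imitates a descent flow of $\psi$. Stability properties of this flow are then inherited by the closed loop, including exponential stability when the minimum value of $\psi$ is known. The introduction of [26] also formulates the problem for a general system (1) and points out that no universal solution is available. We give such a solution for systems with bounded trajectories, in the sense of long-run average cost.

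The methods known to us rely on a structure that ties the cost to the dynamics. Lie bracket schemes need a descent flow that converges to the optimum. This applies to the versions for nonholonomic systems [9, 27], for higher-order brackets [8], and for unstable systems with drift [10, 22]. The classical approach [16] needs a stable steady state for each constant input, as do its variants for periodic responses [11] and random dithers [18]. Under this assumption, local minima can be overcome by large dithers [28] or by sampled-data global search [14]. Global guarantees for static costs have also been obtained with Wiener dithers by Abdelgalil, Krstić, and Poveda; see the account in [10]. None of these results covers a plant whose best mode of operation is, for instance, an unstable periodic orbit inside a chaotic attractor.

For a general system, the natural benchmark is

$$
V(x_0):=\inf_{u(\cdot)}\ \liminf_{T\to\infty}\frac1T\int_0^T\psi(x(t))\,dt ,\qquad x(0)=x_0. \tag{2}
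$$

This is the best performance of a designer who knows the model and the state. It is not evident that $V$ can be approached by output feedback, even if the model is known. The system need not be observable. The cost may be constant near an unstable optimal orbit, so that the output says nothing until the orbit has been lost. An experiment cannot be undone, because the drift does not allow us to retrace a trajectory. General results on output feedback stabilization, such as [3, 23, 24], accordingly contain observability or detectability hypotheses.

Our main result, Theorem 5.2, states that one controller attains the benchmark for all systems with bounded trajectories that satisfy the Lie algebra rank condition. If the system is controllable, the average cost converges almost surely to $V(x_0)$. Otherwise some decisions may be irreversible, and the average cost converges almost surely to the eventually constant value of $V(x(t))$. The central step is Theorem 4.4, which says that nothing is lost by measuring the cost instead of the state. We show that one experiment of fixed duration determines the state, up to differences that never affect the cost, provided that it starts in a certain small set. A random input reaches this set with a fixed positive probability. The controller does not know whether this has happened, but a test on the accumulated cost makes each failure cheap, while each success yields an arbitrarily long period of nearly optimal operation.

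Several ingredients have predecessors. The rank argument behind the experiment comes from nonlinear realization theory [12, 25], and our control domains are the interiors of invariant control sets [1]. Searching through a countable family of controllers is the idea of universal adaptive control [20]. Related selection rules and notions of asymptotic optimality appear in learning theory [5, 17]. The closest result of that kind is [7], where the best average reward among observation-based policies is learned in connected, finite, partially observed Markov decision processes. In that setting the full-information value is in general out of reach. To our knowledge, it has not been shown before that this value is attained for the smooth systems considered here.

We also determine which features of the result are unavoidable. There is a controllable system on which every deterministic controller and every static feedback fails (Proposition 5.4). No controller makes the output itself converge to the optimum for all plants (Proposition 5.5). The sensitivity to measurement errors is optimal in order (Theorem 5.3). For driftless systems, which motivate [26], randomness and memory are not needed (Theorem 6.3). We do not obtain a rate of convergence. Our controller is based on an enumeration, so it settles what is possible and is not meant as an efficient algorithm.

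Sections 2 and 3 fix the class of plants and the notion of a controller. Section 4 treats a known plant, and Section 5 contains the universal controller and its limitations. Section 6 gives applications. The more technical proofs are collected in the appendix.

## 2 Preliminaries on reachability

Fix a nonempty closed set $U\subseteq\mathbb R^p$. An *input* is a measurable and locally bounded map from $[0,\infty)$ to $U$. A *plant* consists of

- a smooth manifold $M$,
- a map $f$ as in (1) that is continuous together with its derivative with respect to $x$,
- a function $\psi\in C^1(M)$, and
- a nonempty compact set $K\subseteq M$ that is forward invariant under all inputs.

We only consider initial states in $K$. Let $\mathcal R(x)$ be the set of states that can be reached from $x$ in some time $t\ge0$. The plant is *controllable* if $\mathcal R(x)=K=M$ for all $x$.

Fix a countable dense set $U_0\subseteq U$. A *word* $w$ is a piecewise constant map from $[0,|w|)$ to $U_0$ with finitely many pieces, whose length $|w|\ge0$ and switching times are rational. There are countably many words. We write $ww'$ for $w$ followed by $w'$, and $\Phi_w(x)$ for the state reached from $x$ under $w$. We use the following standard facts.

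**(F1)** For each input, the time-$t$ solution map is a $C^1$ diffeomorphism from an open neighborhood of $K$ onto an open set. It is Lipschitz on $K$ with constant $c\,\mathrm e^{ct}$, where $c$ depends only on the plant and on a bound for the input.

**(F2)** On an interval of rational length, each input is the limit in measure of a uniformly bounded sequence of words, and the corresponding solutions converge uniformly. In particular, an open set that can be reached from $x$ can be reached with a word.

**(F3)** If an open set can be reached from each point of a compact subset of $K$, then finitely many words suffice for this purpose.

**Definition 2.1.** A *control domain* is a nonempty open subset $\Omega$ of $M$ such that $\Omega\subseteq K$ and $\mathcal R(x)=\Omega$ for every $x\in\Omega$. A plant is *admissible* if some control domain can be reached from each point of $K$.

Every controllable plant is admissible. Controllability is not needed, however. We say that the *rank condition* holds at $x$ if the vector fields $f(\cdot,u)$, $u\in U$, are smooth and, together with their iterated Lie brackets, span the tangent space at $x$.

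**Lemma 2.2.** *A plant that satisfies the rank condition at every point of $K$ is admissible.*

This is essentially known [1]. A proof is included in Appendix A.1.

**Lemma 2.3.** *An admissible plant has finitely many control domains, and they are pairwise disjoint. If $\Omega$ is one of them, then each point of $\Omega$ can be reached from each point of $\overline\Omega$.*

*Proof.* Two control domains with a common point $x$ are both equal to $\mathcal R(x)$. Each point of $K$ has a neighborhood that is steered into a single control domain by a single word. By compactness, there are finitely many control domains such that one of them can be reached from each point of $K$. Since control domains are forward invariant, there are no others. Finally, $\overline\Omega$ is forward invariant. A control domain that is reached from $x\in\overline\Omega$ therefore meets $\overline\Omega$. Being open, it meets $\Omega$, and so it equals $\Omega$. ∎

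## 3 Controllers and notions of optimality

The controller receives the signal $y(t)=\psi(x(t))+\zeta(t)$. We call $\zeta$ an *error of size* $\delta$ if it is measurable and $|\zeta(t)|\le\delta$ for all $t$. The error may depend on everything that has happened up to time $t$, but not on later random choices of the controller. Unless errors are mentioned, we take $\zeta=0$.

**Definition 3.1.** A *controller* assigns to each value of a random seed a causal map from measured signals to inputs. It is *deterministic* if this map does not depend on the seed. It is *static* if, for each seed, it has the form $u(t)=\mu(t,y(t))$, where $\mu$ is measurable in $t$ and Lipschitz in $y$, uniformly on bounded time intervals.

We only consider well-posed controllers. This means that, after any measured history, closing the loop with a plant in any state gives a unique solution, which depends measurably on the seed and the state.

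The performance is measured by the true average cost

$$
A_T:=\frac1T\int_0^T\psi(x(t))\,dt .
$$

The value (2) satisfies $V(x)\le V(x')$ for $x'\in\mathcal R(x)$. Hence $V$ is constant on each control domain $\Omega$, and we denote this constant by $V(\Omega)$. Every trajectory that enters $\Omega$ satisfies

$$
\liminf_{T\to\infty}A_T\ge V(\Omega), \tag{3}
$$

however its input is generated. Below, an integral such as $\int_0^s(\psi-\lambda)\,dt$ is always taken along the trajectory under consideration.

## 4 Nearly optimal output feedback for a known plant

In this section, $\Omega$ is a control domain of an admissible plant.

### 4.1 Inputs with bounded excess cost

We need inputs that are nearly optimal on all initial time intervals simultaneously.

**Lemma 4.1.** *For each $\lambda>V(\Omega)$ there is $C_0\ge0$ with the following property. For every $x\in\Omega$ and every positive integer $L$, there is a word of length $L$ whose trajectory from $x$ satisfies*

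$$
\int_0^s(\psi-\lambda)\,dt\le C_0\qquad\text{for all }s\in[0,L].
$$

*Proof.* Fix $z\in\Omega$. We first show that there is $\tau>0$ such that every neighborhood of $z$ can be reached from every point of $\Omega$ with a word of length at most $\tau$.

Let $S_m$ be the set of $x\in\Omega$ for which $z$ lies in the closure of

$$
\{\Phi_w(x)\ :\ |w|\le m,\ \sup\nolimits_t\|w(t)\|\le m\}.
$$

The sets $S_1,S_2,\ldots$ are closed in $\Omega$ by (F1), and they cover $\Omega$ by (F2). By Baire's theorem, some $S_m$ contains a nonempty open set. By Lemma 2.3 and (F3), finitely many words suffice to reach this open set from all points of $\overline\Omega$. We obtain $\tau$ by adding $m$ to the greatest of their lengths.

Let $B:=\max_K|\psi-\lambda|$. Since $V(z)<\lambda$, there is a word $b$ with $|b|\ge1$ whose trajectory from $z$ satisfies

$$
\int_0^{|b|}(\psi-\lambda)\,dt<-B\tau .
$$

The same inequality holds for all initial states in a neighborhood $W$ of $z$. Starting from $x$, we repeat the following cycle: steer into $W$ in time at most $\tau$, and then apply $b$. A complete cycle contributes a negative amount to the integral of $\psi-\lambda$. An incomplete one contributes at most $C_0:=B(\tau+|b|)$. It remains to truncate this input at time $L$. ∎

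### 4.2 A single experiment

The next lemma replaces an observability assumption.

**Lemma 4.2.** *There are a word $v$, rational times $0\le t_1\le\cdots\le t_r\le|v|$, and a compact set $Q\subseteq\Omega$ with nonempty interior for which the following holds. For $x\in Q$, let $F(x)\in\mathbb R^r$ consist of the values of $\psi$ at the times $t_1,\ldots,t_r$ along the trajectory from $x$ under $v$. If $x,x'\in Q$ and $F(x)=F(x')$, then*

$$
\psi(\Phi_w(x))=\psi(\Phi_w(x'))\qquad\text{for every word }w .
$$

*Moreover, $Q$ is a closed box in a $C^1$ chart whose first $r$ coordinates are the components of $F$.*

*Proof.* For $x\in\Omega$, let $\mathcal O(x)$ be the span of the covectors $d(\psi\circ\Phi_w)(x)$, where $w$ runs through all words, including the empty one. Its dimension $\rho(x)$ is lower semicontinuous. By the chain rule,

$$
(T_x\Phi_w)^*\,\mathcal O(\Phi_w(x))\subseteq\mathcal O(x). \tag{4}
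$$

Since $T_x\Phi_w$ is invertible, we get $\rho(\Phi_w(x))\le\rho(x)$.

For $x,x'\in\Omega$, some word steers $x$ into the neighborhood $\{\rho\ge\rho(x')\}$ of $x'$. Hence $\rho(x)\ge\rho(x')$. It follows that $\rho$ is equal to a constant $r$ on $\Omega$, and that equality holds in (4).

Fix $z\in\Omega$, and let $v_0$ be the empty word. Suppose that $i<r$ and that $v_1,\ldots,v_i$ have been chosen so that each word extends the preceding one and the functions $F_j:=\psi\circ\Phi_{v_j}$, $1\le j\le i$, have independent differentials at $z$. By equality in (4), the covectors $d(\psi\circ\Phi_{v_iw})(z)$ span all of $\mathcal O(z)$. We can therefore choose $v_{i+1}=v_iw$ so that the independence persists.

Put $v:=v_r$ and $t_j:=|v_j|$. Complete $F_1,\ldots,F_r$ to a $C^1$ chart at $z$, and let $Q\subseteq\Omega$ be a small closed box around $z$ in this chart. At each $x\in Q$, the covectors $dF_j(x)$ are $r$ independent elements of the $r$-dimensional space $\mathcal O(x)$, so they span it. Thus the partial derivatives of each $\psi\circ\Phi_w$ with respect to the remaining coordinates vanish on $Q$. Consequently, $\psi\circ\Phi_w$ is constant on the fibers of $F$ in $Q$. ∎

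The case $r=0$ is allowed. Then $F$ takes values in the one-point space $\mathbb R^0$.

### 4.3 A countable class of controllers

**Definition 4.3.** A *routine* is specified by

- words $w_1,\ldots,w_N$, where $N\ge1$;
- a word $v$ and rational times $0\le t_1\le\cdots\le t_r\le|v|$;
- positive integers $q,L,C$ and a rational number $\lambda$; and
- a *table*, that is, a map from $\mathbb Z^r$ to the words of length $L$ that is constant outside a finite set.

A routine acts as a controller by repeating the following *episode*. In each step, time is counted from the beginning of that step.

1. Draw $i\in\{1,\ldots,N\}$ uniformly and independently of the past, and apply $w_i$.
2. Apply $v$, and form the record $(\lfloor q\,y(t_1)\rfloor,\ldots,\lfloor q\,y(t_r)\rfloor)$.
3. Apply the word that the table assigns to the record. End the episode at the first integer $s\in\{1,\ldots,L\}$ with $\int_0^s(y-\lambda)\,dt>C$, or at time $L$ if there is no such integer.

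Each episode lasts at least one unit of time. The set of routines is countable and depends only on $U$ and $U_0$.

**Theorem 4.4.** *For each $\varepsilon>0$ there are a routine and constants $\delta,c,T_0>0$ such that*

$$
\mathbb P\big(A_T>V(\Omega)+\varepsilon\big)\le\mathrm e^{-cT}
$$

*for every $T\ge T_0$, every initial state in $\Omega$, and every error of size $\delta$.*

*Proof.* Choose a rational $\lambda$ with $V(\Omega)<\lambda<V(\Omega)+\varepsilon/2$. Let $C_0$ be given by Lemma 4.1, and put $C:=\lceil C_0\rceil+2$ and $B:=\max_K|\psi-\lambda|$. Take $v,t_1,\ldots,t_r,Q,F$ from Lemma 4.2. By Lemma 2.3 and (F3), there are words $w_1,\ldots,w_N$ such that each point of $\Omega$ is steered into the interior of $Q$ by at least one of them. Define

$$
C_1:=B\big(1+|v|+\max_i|w_i|\big)+C+1,\qquad L:=\lceil 8NC_1/\varepsilon\rceil .
$$

The proof depends on the fact that $N$ and $C_1$ are fixed before $L$.

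*The table.* For $\xi\in F(Q)$, choose $x_\xi\in Q$ with $F(x_\xi)=\xi$. Let $a_\xi$ be a word of length $L$ given by Lemma 4.1 for the state $\Phi_v(x_\xi)$. For $x\in Q$, define

$$
E_\xi(x):=\max_{0\le s\le L}\int_0^s(\psi-\lambda)\,dt
$$

along the trajectory from $\Phi_v(x)$ under $a_\xi$. The function $E_\xi$ is continuous. By Lemma 4.2, all $x\in Q$ with $F(x)=\xi$ give the same cost at rational times, and hence at all times. Thus $E_\xi\le C_0$ on this fiber. Since $Q$ is compact, there is $\eta_\xi>0$ such that

$$
E_\xi(x)\le C_0+1\qquad\text{whenever }x\in Q\text{ and }\|F(x)-\xi\|_\infty<\eta_\xi . \tag{5}
$$

By the Lebesgue number lemma, there is $\eta>0$ such that each subset of $F(Q)$ of diameter at most $\eta$ lies in one of the balls in (5). Put

$$
q:=\lceil3/\eta\rceil,\qquad \delta:=\min\{1/q,\,1/L\}.
$$

Consider the states in $Q$ from which step 2 can produce a given record under an error of size $\delta$. Their image under $F$ has diameter at most $1/q+2\delta\le\eta$, and it is empty for all but finitely many records. If it is nonempty, we assign to the record a word $a_\xi$ whose ball in (5) contains this image. To all other records we assign one fixed word of length $L$. This completes the definition of the routine.

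If step 2 begins in $Q$, then during step 3 we have

$$
\int_0^s(y-\lambda)\,dt\le C_0+1+\delta L\le C\qquad\text{for all }s\le L .
$$

Such an episode therefore lasts at least $L$ units of time.

*The cost of an episode.* Now consider an arbitrary episode. Suppose that step 3 is still running at a time in $(j,j+1]$, where $j$ is an integer. Then either $j=0$ or the test at time $j$ was passed. In both cases the integral of $\psi-\lambda$ over the first $j$ units of step 3 is at most $C+\delta L\le C+1$. The remaining parts of the episode up to that time have total length at most $1+|v|+\max_i|w_i|$. Hence

$$
\int(\psi-\lambda)\,dt\le C_1\quad\text{over every initial part of every episode.} \tag{6}
$$

*The number of episodes.* Call an episode *successful* if the index drawn in step 1 is the least $i$ for which $w_i$ steers the current state into the interior of $Q$. Conditionally on the past, this has probability $1/N$. The successes thus form a sequence of independent Bernoulli trials.

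Let $m:=\lceil2NT/L\rceil$. By Hoeffding's inequality [13], at least $m/(2N)\ge T/L$ of the first $m$ episodes are successful, except on an event of probability at most

$$
\mathrm e^{-m/(2N^2)}\le\mathrm e^{-T/(NL)}.
$$

Outside this event, the first $m$ episodes cover $[0,T]$, and (6) gives

$$
A_T\le\lambda+\frac{mC_1}{T}\le\lambda+\frac\varepsilon4+\frac{C_1}{T}.
$$

The assertion follows with $c=1/(NL)$ and $T_0=4C_1/\varepsilon$. ∎

## 5 Convergence results for unknown plants

### 5.1 A universal controller

Fix an enumeration $R_1,R_2,\ldots$ of all routines.

**Definition 5.1.** The *universal controller* works in stages $k=1,2,\ldots$. Stage $k$ consists of $k^2$ blocks of duration $k$. At the beginning of the stage, each of $R_1,\ldots,R_k$ receives the score $-\infty$. In each block, the controller proceeds as follows.

1. It selects a routine of least score among $R_1,\ldots,R_k$, breaking ties in favor of the least index.
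2. It starts this routine afresh and runs it until the block ends.
3. It replaces the score of this routine by the maximum of its old score and the average of $y$ over the block.

This definition contains no information about the plant and no parameter to be tuned.

**Theorem 5.2.** *Apply the universal controller to an admissible plant with an arbitrary initial state in $K$.*

*(a) Almost surely, the trajectory enters a control domain $\Omega$ in finite time, and*

$$
\lim_{T\to\infty}\frac1T\int_0^T\psi(x(t))\,dt=V(\Omega).
$$

*Thus the limit equals $V(x(t))$ for all sufficiently large $t$. If the plant is controllable, it equals $V(x(0))$.*

*(b) For each $\varepsilon>0$ there is $\delta>0$, depending only on $\varepsilon$ and the plant, with the following property. For every error of size $\delta$, almost surely the trajectory enters a control domain $\Omega$ in finite time, and*

$$
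V(\Omega)\le\liminf_{T\to\infty}A_T\le\limsup_{T\to\infty}A_T\le V(\Omega)+\varepsilon .
$$

*Proof.* Statement (a) follows from (b) with $\varepsilon=1,\frac12,\frac13,\ldots$, so we only prove (b).

By (F3), there is a list of $N$ words such that each point of $K$ is steered into a control domain by one of them. Some routine $R_i$ uses this list in step 1 of its episodes. In each stage $k\ge i$, the $i$th block runs $R_i$, because routines that have not been tried still have the score $-\infty$. If $k$ exceeds the lengths of the words in the list, then this block ends in a control domain with conditional probability at least $1/N$. Hence the trajectory almost surely enters a control domain, which it then never leaves.

For each of the finitely many control domains $\Omega$, let $R_\Omega$ and $\delta_\Omega$ be given by Theorem 4.4 with $\varepsilon/2$ in place of $\varepsilon$. Let $\delta$ be the minimum of $\varepsilon/4$ and all $\delta_\Omega$. Call a block *exceptional* if, for some $\Omega$, it begins in $\Omega$, runs $R_\Omega$, and has a true average cost greater than $V(\Omega)+\varepsilon/2$. Apply Theorem 4.4 conditionally on the history before a block. We find $c>0$ such that, for large $k$, each block of stage $k$ is exceptional with probability at most $\mathrm e^{-ck}$. Since $\sum_kk^2\mathrm e^{-ck}<\infty$, almost surely only finitely many blocks are exceptional.

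Fix such an outcome, and let $\Omega$ be the control domain that is entered. In every sufficiently late stage $k$, the routine $R_\Omega$ is among $R_1,\ldots,R_k$, and its score never exceeds

$$
\theta:=V(\Omega)+\varepsilon/2+\delta .
$$

A routine that produces a block with measured average greater than $\theta$ is therefore not selected again in that stage. So there are at most $k$ such blocks in stage $k$. All other blocks have true average at most $\theta+\delta\le V(\Omega)+\varepsilon$.

If $T$ lies in stage $k$, then $T\ge\sum_{j<k}j^3=k^2(k-1)^2/4$. The finitely many early stages, the blocks with measured average greater than $\theta$, and the current incomplete block occupy a total time $O(k^3)$. As $\psi$ is bounded on $K$, we obtain

$$
A_T\le V(\Omega)+\varepsilon+O(1/k).
$$

The lower bound is (3). ∎

For controllable plants, we can determine how $\varepsilon$ depends on $\delta$ in the worst case.

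**Theorem 5.3.** *(a) Let $U$ be compact. For each controllable plant, with value $V$, there is $c>0$ such that for all small $\delta>0$ and all errors of size $\delta$, the universal controller almost surely achieves*

$$
\limsup_{T\to\infty}A_T\le V+\frac{c}{\log(1/\delta)} .
$$

*(b) There are a smooth controllable plant with $U=[-\frac12,\frac12]$ and a constant $c>0$ with the following property. For each small $\delta>0$ there is an error of size $\delta$ such that, for every controller, every seed, and almost every initial state,*

$$
\liminf_{T\to\infty}A_T\ge V+\frac{c}{\log(1/\delta)} .
$$

The proof is given in Appendix A.3.

### 5.2 Limits of output feedback

The universal controller is random and has memory. Both properties are needed even when the model is known. Consider the system

$$
\dot x_1=\sin x_2,\qquad \dot x_2=\sin x_1+\nu\sin x_2+u,\qquad |u|\le\tfrac12, \tag{7}
$$

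on the torus $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$, where $\nu\in\{0,\frac14\}$.

**Proposition 5.4.** *Let $\nu=0$. Let $\psi\colon\mathbb T^2\to[0,1]$ be a smooth function of $x_1$ alone that equals $1$ for $|x_1|\le\pi/2$ and $0$ for $x_1=\pi$. This plant is controllable with $V=0$, and the following holds.*

*(a) For every deterministic controller there is an initial state such that $\psi(x(t))=1$ for all $t\ge0$.*

*(b) For every static controller and every seed, the mean of $\limsup_{T\to\infty}A_T$ over all initial states is at least $1/2$.*

The proof is given in Appendix A.2. Part (a) uses the topological argument known from Whitney's problem of the inverted pendulum [4]. The next statement explains why we work with time averages.

**Proposition 5.5.** *Consider $\dot x=u$ on $\mathbb T^2$ with $U=[-1,1]^2$ and a fixed initial state. There is no controller such that, for every smooth $\psi$, almost surely $\psi(x(t))\to\min\psi$.*

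*Proof.* Suppose that there is such a controller, and take $\psi$ with a unique minimizer $x^*$. Almost surely, the closure $\Gamma$ of the trajectory is the union of a Lipschitz curve and $\{x^*\}$, so it has area zero. By Fubini's theorem, some point lies outside $\Gamma$ almost surely. Hence some open disc is disjoint from $\Gamma$ with positive probability. Modify $\psi$ inside this disc so that its minimum becomes smaller. With positive probability the trajectory is unchanged, and then it does not approach the new minimum. ∎

**Remark 5.6.** Without controllability, $V(\Omega)$ cannot be replaced by $V(x(0))$ in Theorem 5.2. Let $\dot x=x-x^3+u$ with $|u|\le\frac14$, $K=[-2,2]$, and $x(0)=0$. Take smooth costs $\psi_\pm$ with values in $[0,1]$ that equal $1$ for $\pm x\le\frac12$ and $0$ for $\pm x\ge\frac34$. In both cases $V(0)=0$. Attaining this value requires leaving $[-\frac12,\frac12]$ on the correct side, and leaving is irreversible. Until then the two costs produce the same output. So no controller attains $V(0)$ almost surely for both.

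## 6 Applications to global output optimization

### 6.1 Systems with drift

If the optimum is a steady state, we recover the usual goal of extremum seeking, in the sense of the fraction of time spent near it.

**Corollary 6.1.** *Suppose that a plant is controllable and that $\psi$ attains its global minimum at a point $x^*$ with $f(x^*,u^*)=0$ for some $u^*\in U$. Then, under the universal controller, the following holds almost surely. For every neighborhood of the set of global minimizers of $\psi$, the fraction of $[0,T]$ spent outside this neighborhood tends to zero.*

*Proof.* We have $V=\min\psi$. Outside the neighborhood, the nonnegative function $\psi-\min\psi$ is bounded below by a positive constant. Now apply Theorem 5.2(a). ∎

The equilibrium may be unstable, the minimum may be degenerate, and $\psi$ may have arbitrary local minima.

**Example 6.2.** Consider the controlled Lorenz system

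$$
\dot x_1=\sigma(x_2-x_1),\qquad\dot x_2=\varrho x_1-x_2-x_1x_3+u,\qquad\dot x_3=x_1x_2-\beta x_3
$$

with positive parameters, $\beta\ne2\sigma$, and $|u|\le u_{\max}$ for an arbitrarily small $u_{\max}>0$. All large balls centered at $(0,0,\varrho+\sigma)$ are forward invariant.

Let $g_0$ be the drift and let $g_1=(0,1,0)$. Then

$$
g_2:=[g_1,g_0]+g_1=(\sigma,0,x_1),\qquad g_3:=[g_2,g_0]+\sigma g_2=(0,*,(2\sigma-\beta)x_1),
$$

and $[g_2,g_3]=(0,*,\sigma(2\sigma-\beta))$. So the rank condition holds everywhere, and Theorem 5.2 applies to every $C^1$ cost and every initial state. In particular, the limiting average cost is at most that of every periodic orbit in the control domain that is entered, however unstable this orbit may be.

### 6.2 Static feedback for driftless systems

We finally turn to the driftless systems and static time-varying feedback laws that motivate [26]. Here the obstructions in Proposition 5.4 disappear, and no compact invariant set is needed.

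**Theorem 6.3.** *For each $p$ there is a smooth map $\mu\colon[0,\infty)\times\mathbb R\to\mathbb R^p$ with $\|\mu\|\le1$ and the following property. Let $g_1,\ldots,g_p$ be smooth vector fields on a connected manifold that, together with their iterated Lie brackets, span every tangent space. Let $\psi$ be a locally Lipschitz function with compact sublevel sets. Then every solution of*

$$
\dot x=\sum_{k=1}^p\mu_k(t,\psi(x))\,g_k(x),
$$

*with any initial time $t_0\ge0$ and any initial state, exists on $[t_0,\infty)$ and satisfies*

$$
\lim_{T\to\infty}\frac1T\int_{t_0}^{t_0+T}\psi(x(t))\,dt=\min\psi .
$$

The feedback explores along a long path and stops the motion wherever the output lies below a slowly rising threshold. It then waits and retraces its steps, as in Coron's return method [2]. A smooth feedback must slow some trajectories down without stopping them. We deal with this by repeating the procedure with many slightly shifted thresholds, of which only a few can affect a given trajectory in this way. The details are given in Appendix A.4.

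## A Proofs

### A.1 Proof of Lemma 2.2

We use Krener's theorem [15]: if the rank condition holds at $x$, then each neighborhood of $x$ contains a nonempty open subset of $\mathcal R(x)$. It also applies to the time-reversed system.

Let $x\in K$. The set $\overline{\mathcal R(x)}$ is compact and forward invariant. By Zorn's lemma, it contains a minimal nonempty closed forward invariant set $D$. The interior $\Omega$ of $D$ is nonempty by Krener's theorem, and it is forward invariant by (F1).

Let $x',z\in\Omega$. By Krener's theorem for the reversed system, $z$ can be reached from all points of some nonempty open subset of $\Omega$. By minimality, $\mathcal R(x')$ is dense in $D$, so it meets this subset. Thus $z\in\mathcal R(x')$, and $\Omega$ is a control domain. Since $\Omega$ is open and contained in $\overline{\mathcal R(x)}$, it can be reached from $x$. ∎

### A.2 Proof of Proposition 5.4

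We first establish two properties of (7) for both values of $\nu$.

*Controllability.* Let $\nu=0$, and restrict the input to $|u|\le\frac14$. The generated Lie algebra contains $\partial_2$, $\cos x_2\,\partial_1$, and $\sin x_2\,\partial_1$, so the rank condition holds. All vector fields $f(\cdot,u)$ preserve area. By Lobry's theorem [19], volume-preserving vector fields that satisfy the rank condition on a compact connected manifold define a controllable system. For $\nu=\frac14$, the same trajectories are obtained by subtracting $\frac14\sin x_2$ from the input. Hence (7) is controllable in both cases.

*The saddle.* Let $D_\ell:=\{|x_1|+|x_2|\le\ell\}$. On $D_{\pi/2}$, we use the coordinates $a=x_1+x_2$ and $b=x_1-x_2$, in which $D_\ell=\{|a|\le\ell,\ |b|\le\ell\}$. With $\omega:=\nu\sin x_2+u$, we have $|\omega|\le\frac34$ and

$$
\dot a=2\sin\tfrac a2\cos\tfrac b2+\omega,\qquad\dot b=-2\cos\tfrac a2\sin\tfrac b2-\omega .
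$$

Since $\sqrt2\sin0.6-\frac34>\frac1{25}$, the following holds on $D_{\pi/2}$ for every input:

$$
\tfrac d{dt}|a|\ge\tfrac1{25}\ \text{ if }|a|\ge1.2,\qquad\tfrac d{dt}|b|\le-\tfrac1{25}\ \text{ if }|b|\ge1.2 . \tag{8}
$$

Now let $\nu=0$. The point $(\pi,0)$ is an equilibrium for $u=0$, so $V=0$.

(a) Let $\bar u$ be the input that the controller produces from the signal $y\equiv1$. Apply $\bar u$ to the initial states on the segment $b=0$, $|a|\le1.5$. Let $E_\pm$ be the set of those whose trajectory reaches $\{\pm a>1.2\}$ without having left the interior of $D_{\pi/2}$. These two sets are open in the segment, and each contains one endpoint. By (8), they are disjoint. As the segment is connected, one of its points belongs to neither set. By (8) again, its trajectory stays in $D_{1.2}$, where $\psi=1$. This trajectory and $\bar u$ therefore form the closed-loop solution.

(b) The closed-loop vector field is $\big(\sin x_2,\ \sin x_1+\mu(t,\psi(x_1))\big)$. It is Lipschitz and divergence free, so its flow preserves area. For each $T$, the mean of $A_T$ over all initial states thus equals the mean of $\psi$, which is at least $\frac12$. Since $0\le A_T\le1$, the claim follows from the reverse Fatou lemma. ∎

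### A.3 Proof of Theorem 5.3

(a) We show that the constants in the proof of Theorem 4.4 can be chosen uniformly. Fix $z\in M$. By the first part of the proof of Lemma 4.1, every neighborhood of $z$ can be reached from every point with words of bounded length. The same argument applies to the time-reversed plant. So every point can be reached, with words of bounded length, from points arbitrarily close to $z$. Since $U$ is compact, (F1) allows us to combine the two statements. We obtain $\tau$ such that every nonempty open set can be reached from every point with a word of length at most $\tau$.

Let $B:=\max|\psi-V|$. Along any word, from any state,

$$
\int(\psi-V)\,dt\ge-B\tau . \tag{9}
$$

Otherwise we could repeat this word, returning each time to a small neighborhood of its initial state, and obtain an average cost below $V$.

Next, for each positive integer $L$ there are a state and a word of length $L$ with $\int_0^L(\psi-V)\,dt<1$. Otherwise (F2) would give $V\ge V+1/L$. This inequality persists on an open set of initial states. By (9), applied to the final parts of the word, the integral over each initial part is then at most $1+B\tau$. Steering into that open set first, we see that Lemma 4.1 holds with $C_0=1+2B\tau$ for all $\lambda>V$.

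For $\varepsilon\le1$, the numbers $N$ and $C_1$ in the proof of Theorem 4.4 are therefore bounded independently of $\varepsilon$, and $L=O(1/\varepsilon)$. Below, the constants $c_i$ depend only on the plant. By (F1), each $E_\xi$ is Lipschitz on $Q$ with constant $\mathrm e^{c_1L}$. Since $Q$ is a box, each $x\in Q$ lies within distance $c_2\|F(x)-\xi\|_\infty$ of the fiber of $F$ over $\xi$ in $Q$. So we can take $\eta\ge\mathrm e^{-c_3L}$. Theorem 4.4, and then Theorem 5.2(b), hold with $\delta\ge\mathrm e^{-c_4/\varepsilon}$. Choosing $\varepsilon=c_4/\log(1/\delta)$ proves (a).

(b) We use a counting argument of the kind familiar from data-rate theorems [21]. Take (7) with $\nu=\frac14$ and a smooth $\psi\colon\mathbb T^2\to[0,1]$ that equals $0$ on $D_{1.3}$ and $1$ outside $D_{1.4}$. The origin is an equilibrium, so $V=0$.

Call an integer $k\ge0$ *quiet* if $x(t)\in D_{1.2}$ for all $t\in[k,k+1]$. If $k\ge8$ is not quiet, then (8), used forward or backward in time, shows that the trajectory is outside the interior of $D_{1.5}$ at some time in $[k-7.5,\,k+8.5]$. Since $|\dot x_1|+|\dot x_2|\le3$, it follows that

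$$
\int_{k-8}^{k+9}\psi\,dt\ge\tfrac1{30}.
$$

These intervals have bounded overlap. It therefore suffices to show that the lower density of the integers that are not quiet is at least $\theta:=1/(200\log(1/\delta))$.

By (F1), there is a grid of at most $c_0\delta^{-2}$ points in $\mathbb T^2$, with $c_0$ independent of $\delta$, that has the following property. The trajectories from any state and from its nearest grid point, under the same input, stay within $\ell^1$-distance $0.1$ for one unit of time, and their costs differ by at most $\delta$. On $[k,k+1)$, let the sensor report $\psi(\hat x(t))$, where $\hat x$ is driven by the actual input and starts at the grid point nearest to $x(k)$. This defines an error of size $\delta$. If $k$ is quiet, the sensor reports $0$ on $[k,k+1)$.

Fix a controller, a seed, and a positive integer $T$. By causality and well-posedness, the input on $[0,T)$ is determined by the set $S$ of integers $k<T$ that are not quiet, together with the grid points used for $k\in S$. The number of inputs that occur with $|S|\le\theta T$ is thus at most

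$$
\sum_{j\le\theta T}\binom Tj(c_0\delta^{-2})^j\le\Big(\frac{\mathrm e\,c_0}{\theta\delta^2}\Big)^{\theta T}\le\mathrm e^{T/48}
$$

if $\delta$ is small.

The divergence $\frac14\cos x_2$ of (7) is at least $\frac1{12}$ on $D_{1.2}$ and at least $-\frac14$ everywhere. Let $\delta$ be so small that $\theta\le\frac18$. For a fixed input, the time-$T$ map then has Jacobian at least $\mathrm e^{T/24}$ at each initial state with $|S|\le\theta T$. These states have normalized area at most $\mathrm e^{-T/24}$. Summing over the inputs, we find that $|S|\le\theta T$ holds on a set of normalized area at most $\mathrm e^{-T/48}$. The Borel–Cantelli lemma completes the proof. ∎

### A.4 Proof of Theorem 6.3

*The feedback.* Fix a smooth $\chi\colon\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Fix a smooth $\phi\colon\mathbb R\to[0,2]$ with support in $(0,1)$ and integral $1$.

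Let $n\ge2$. A *letter* is a pair $(k,\sigma)$ with $1\le k\le p$ and $\sigma=\pm1$. A *pulse* with this letter and a smooth *profile* $h\colon\mathbb R\to[0,1]$ lasts one unit of time. In the time $t\in[0,1]$ since its beginning, it applies

$$
u_k=\frac\sigma n\,\phi(t)\,h(y)
$$

and sets the other input components to zero. Its effect is the time-$1/n$ flow of $\sigma\,(h\circ\psi)\,g_k$. Hence it is undone by the pulse with the same profile and the opposite sign. The *inverse* of a sequence of letters or pulses is obtained by reversing the order and the signs.

List all sequences of $n^2$ letters, and follow each one by its inverse. This gives a sequence of $m$ letters, which we extend periodically and number by $j=0,1,\ldots$. Put

$$
J:=2n^2m,\qquad\eta:=\frac1{nm},\qquad N:=\frac{n^2J}\eta,\qquad c_j:=-n+j\eta,\qquad c_{j,i}:=c_j+\frac{i\eta}{2N}
$$

for $0\le i\le N$. Note that $c_J=n$. For $1\le i\le N$, define the profiles

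$$
\beta_n(y):=\chi(n+1-y),\qquad h_{j,i}(y):=\beta_n(y)\,\chi\Big(\frac{y-c_{j,i-1}}{c_{j,i}-c_{j,i-1}}\Big).
$$

*Sweep $i$* consists of the pulses with the $j$th letter and the profile $h_{j,i}$, for $j=0,\ldots,J-1$. *Cycle $i$* consists of sweep $i$, a pause of length $n^2J$ with $u=0$, and the inverse of sweep $i$. The *$n$th block* consists of the cycles $1,\ldots,N$. Denote its length by $b_n$.

The feedback $\mu$ runs the $n$th block $b_{n+1}$ times, successively for $n=2,3,\ldots$. It is smooth and satisfies $\|\mu\|\le1$. The vector field of each pulse is locally Lipschitz and has compact support, so solutions are unique and exist for all future times. Each cycle returns the state exactly to its starting point. Hence all cycles that begin after $t_0$ begin at the same point $z$.

*The nominal path.* Let $\psi_*:=\min\psi$ and $0<\varepsilon\le1$. Starting from $z$, apply the periodic sequence of letters with all profiles equal to $\beta_n$. Let $\gamma_j\colon[0,1/n]\to M$ be the integral curve traversed in the $j$th pulse, and put $\varphi_j:=\psi\circ\gamma_j$. These curves are $m$-periodic in $j$.

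By the Chow–Rashevskii theorem, finitely many integral curves of the fields $\pm g_k$ lead from $z$ to a minimizer of $\psi$. Round their durations to multiples of $1/n$. For large $n$, the rounded path has at most $n^2$ letters, stays in $\{\psi\le n\}$, and ends at a point with $\psi<\psi_*+\varepsilon$. Thus, among any $m$ consecutive indices, there is one with $\min\varphi_j<\psi_*+\varepsilon$.

We take $n$ so large that this holds and that $-n\le\psi_*$ and $\psi(z)+2\le n$. Let $j_*$ be the least $j$ with $\min\varphi_j\le c_j$. Since $c_j$ increases by $1/n$ in $m$ steps,

$$
c_{j_*+1}\le\psi_*+\varepsilon+2/n\le\psi_*+2 . \tag{10}
$$

In particular, $j_*<J$. Because $\{\psi\le\psi_*+2\}$ is compact, there is $\Lambda>0$, independent of $n$ and $j$, such that $|\varphi_j'|\le\Lambda$ almost everywhere on $\{\varphi_j\le\psi_*+2\}$.

*Few sweeps are critical.* For $j\le j_*$, let $s_{j,i}$ be the first $s\in[0,1/n]$ with $\varphi_j(s)\le c_{j,i}$, and put $s_{j,i}=\infty$ if there is none. Then $s_{j,i}\le s_{j,i-1}$. Call $i\in\{1,\ldots,N\}$ *critical* if, for some $j\le j_*$, one of the following holds:

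1. $s_{j,i}<\infty=s_{j,i-1}$;
2. $s_{j,i-1}<\infty$, and $\varphi_j$ exceeds $c_{j+1}$ somewhere on $[s_{j,i},s_{j,i-1}]$.

For fixed $j$, the first case occurs for at most one $i$. In the second case, $\varphi_j$ rises from at most $c_j+\eta/2$ to $c_j+\eta$, so the interval has length at least $\eta/(2\Lambda)$. For different $i$, these intervals have disjoint interiors. The number of critical indices is therefore at most

$$
J\Big(1+\frac{2\Lambda}{n\eta}\Big)\le\frac{(1+2\Lambda)N}{n^2}. \tag{11}
$$

*The other sweeps end near the minimum.* Let $i$ be noncritical, and let $j$ be the least index with $s_{j,i}<\infty$. Then $j\le j_*$. Before pulse $j$, the profiles of sweep $i$ agree with $\beta_n$ along the nominal path, so the sweep follows this path.

During pulse $j$, the state moves forward along $\gamma_j$ at no more than the nominal speed. It has the nominal speed until it reaches $\gamma_j(s_{j,i})$. It cannot pass $\gamma_j(s_{j,i-1})$, where the profile vanishes. Since $i$ is not critical, the pulse ends at a point with $\psi\le c_{j+1}$. All later profiles of the sweep vanish at this point. By (10), we have $\psi\le\psi_*+\varepsilon+2/n$ throughout the pause of cycle $i$.

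*Conclusion.* During the whole block, $\psi\le n+1$, because all profiles vanish for $y\ge n+1$. Hence $0\le\psi-\psi_*\le3n$. By (11), the pauses of the noncritical cycles fill the block except for a fraction of at most $(3+2\Lambda)/n^2$. The average of $\psi-\psi_*$ over the $n$th block is therefore at most

$$
\varepsilon+\frac2n+\frac{3(3+2\Lambda)}n
$$

for large $n$. As $\varepsilon$ is arbitrary, these averages tend to zero. For $n\ge3$, at least $b_n$ units of time have elapsed before the $n$th block is first run. Since $\psi-\psi_*\ge0$, an incomplete last block contributes at most the integral over a complete one, which is $o(T)$. This proves the theorem. ∎
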